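\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\sd}{\mathbf{s}}
\newcommand{\lew}{\le_{\mathsf W}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\AD}{\mathsf{AD}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\core}{core}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
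\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Wadge hierarchies on zero-dimensional spaces]{A classification of the Wadge hierarchies\\ on all zero-dimensional separable metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Axiom of Determinacy, we classify up to order-isomorphism the Wadge hierarchies of all zero-dimensional separable metrizable spaces. This removes the hypothesis of complete metrizability from a theorem of Carroy, Motto Ros and Scamperti, and solves a problem which they left open. The non-Polish spaces that are the union of a Polish subspace and a countable set give exactly four new hierarchies. For all other non-Polish spaces $X$, the Wadge class of $X^\omega$ is a complete invariant: two such spaces have isomorphic hierarchies if and only if each is homeomorphic to a closed subspace of the countable power of the other.
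\end{abstract}

\maketitle

\section{Introduction}

Our base theory is $\mathsf{ZF}+\mathsf{DC}(\mathbb R)+\AD$. By a \emph{space} we mean a nonempty zero-dimensional separable metrizable space. Up to homeomorphism, these are the nonempty subspaces of the Cantor space $\C=2^\omega$, or of the Baire space $\N=\omega^\omega$. For subsets $A,B$ of a space $X$, one says that $A$ \emph{Wadge reduces} to $B$ if $A=f^{-1}(B)$ for some continuous $f\colon X\to X$. The induced partial order of degrees is the \emph{Wadge hierarchy} $\W_X$.

By results of Wadge~\cite{Wadge} and of Martin and Monk, $\W_\N$ is \emph{semi-well-ordered}: it is well-founded, and for all $A,B$ either $A$ reduces to $B$ or the complement $\neg B$ reduces to $A$. Each level of such a hierarchy consists of a single \emph{selfdual} degree or of a \emph{nonselfdual pair} of complementary degrees. We number the levels from $1$, and let $\Theta_X$ be the least ordinal above all levels of $\W_X$. In $\W_\N$ and $\W_\C$ the two kinds of level alternate, and the length is $\Theta$, the supremum of the ordinals onto which $\mathbb R$ can be mapped. A limit level of $\W_\N$ is selfdual exactly when it has countable cofinality, and no limit level of $\W_\C$ is selfdual.

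Carroy, Motto Ros and Scamperti~\cite{CMS} determined $\W_X$ for every \emph{Polish} space $X$. The levels always alternate, and those of uncountable cofinality are never selfdual. The length and the remaining limit levels are controlled by the Cantor--Bendixson derivatives of $X$. In~\cite[Section 6]{CMS} they ask what happens for arbitrary subspaces of $\N$, beginning with the Borel ones.

It was known that semi-well-ordering does not depend on completeness: see Wadge's lemma for pairs of sets~\cite{Wadge} and Pequignot's work on second countable spaces~\cite{Peq}. Moreover, Kihara~\cite[Section 2]{Kihara} located the degrees of partial two-valued functions on $\N$ relative to the degrees of sets. The issue is to decide which degrees occur in a \emph{given} space. Without completeness, selfdual degrees appear at levels of uncountable cofinality, and we shall see that the set of these levels measures the descriptive complexity of the space itself.

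Some terminology is needed to state the answer. Let $X^*$ be the closed set of condensation points of $X$, that is, of points with no countable neighbourhood. Call $X$ \emph{almost Polish} if it is the union of a Polish subspace and a countable set. Call a boldface pointclass in $\C$ \emph{multiplicative} if it is nonselfdual, contains $\bP^0_2$, and is closed under countable intersections. Examples are $\bP^0_\xi$ for $\xi\ge2$, $\bS^1_n$ and $\bP^1_n$. In view of~\cite{CMS}, we state our results for non-Polish spaces.

\begin{maintheorem}\label{main1}
To each limit ordinal $\lambda<\Theta$ of uncountable cofinality one can assign a multiplicative class $\bP_\lambda$ so that the following holds for every non-Polish space $X\subseteq\C$.
\begin{enumerate}
\item\label{m1} $\W_X$ is semi-well-ordered, and its nonselfdual pairs and selfdual degrees alternate.
\item\label{m2} $\Theta_X=\omega_1+1$ if $X$ is countable, and $\Theta_X=\Theta$ otherwise.
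\item\label{m3} All limit levels $\lambda\le\omega_1$ are selfdual.
\item Let $\omega_1<\lambda<\Theta_X$ be a limit ordinal.
\begin{enumerate}[label={\upshape(\alph*)},ref={\upshape(4\alph*)}]
\item\label{m4a} If $\cof(\lambda)=\omega$, then level $\lambda$ is selfdual if and only if $X^*$ is not compact.
\item\label{m4b} If $\lambda=\nu+\omega_1$ for some $\nu$, then level $\lambda$ is selfdual if and only if $X^*$ is not Polish.
\item\label{m4c} If $\cof(\lambda)>\omega$, $\lambda$ is not of the form $\nu+\omega_1$, and $\bP_\lambda=\bP^0_2$, then level $\lambda$ is selfdual if and only if $X$ is not almost Polish.
\item\label{m4d} If $\cof(\lambda)>\omega$ and $\bP_\lambda\ne\bP^0_2$, then level $\lambda$ is selfdual if and only if $X\notin\bP_\lambda$.
\end{enumerate}
\end{enumerate}
The four cases are mutually exclusive, each of them occurs, and every multiplicative class is of the form $\bP_\lambda$.
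\end{maintheorem}

Since we know exactly which classes arise as $\bP_\lambda$, we can extract complete invariants that make no mention of levels.

\begin{maintheorem}\label{main2}
The Wadge hierarchy of a non-Polish space is not isomorphic to that of any Polish space. Each non-Polish space $X$ has exactly one of the following types:
\begin{enumerate}[label={\upshape(\Roman*)},leftmargin=3pc]
\item $X$ is countable;
\item $X^*$ is nonempty and compact;
\item $X^*$ is Polish and not compact;
\item $X^*$ is not Polish, and $X$ is almost Polish;
\item $X$ is not almost Polish.
\end{enumerate}
Spaces of different types have non-isomorphic hierarchies, and each of the types {\upshape(I)--(IV)} gives exactly one hierarchy. For $X,Y\subseteq\C$ of type {\upshape(V)}, the following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\W_X$ and $\W_Y$ are order-isomorphic;
\item $X^\omega$ and $Y^\omega$ are Wadge equivalent as subsets of $\C^\omega$;
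\item $X$ is homeomorphic to a closed subspace of $Y^\omega$, and $Y$ to a closed subspace of $X^\omega$.
\end{enumerate}
The Wadge classes of the sets $X^\omega$ with $X$ of type {\upshape(V)} are exactly the multiplicative classes other than $\bP^0_2$.
\end{maintheorem}

For a Borel space of type (V), the invariant is just the least $\xi\ge3$ such that $X\in\bP^0_\xi$ (Corollary~\ref{cor:borel}). The central step of the proof is Theorem~\ref{thm:mult}. There a game and a Martin--Monk argument show that the sets $Y$ for which $Y\times\C$ omits a given selfdual degree form a class closed under countable intersections.

We end with a word on the hypotheses. Zero-dimensionality cannot be dropped, since the Wadge hierarchy of a metric space of positive dimension has infinite antichains~\cite{Schlicht}. For Borel subsets of Borel spaces, $\AD$ is not needed (Remark~\ref{rmk:borel}).

\section{Preliminaries and known facts}

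We follow~\cite{Kechris} for descriptive set theory. We freely use countable choice for reals, as well as the Baire property and the perfect set property of all sets.

\subsection{Colourings}

A \emph{colouring} is a function $P\colon X\to2$ on a space $X$. We write $P\le Q$ if $P=Q\circ f$ for some continuous $f\colon\dom P\to\dom Q$, called a \emph{reduction}. The symbols $<$ and $\equiv$ have the usual meaning, and $P$ is \emph{selfdual} if $P\equiv\neg P$, where $\neg P=1-P$. By convention, the empty function reduces to every colouring. If $\dom P$ has an open cover by sets $U$ with $P\res U\le Q$, then $P\le Q$, because the cover is refined by a countable clopen partition. We refer to this as \emph{gluing}.

Let $\W$ be the partial order of the degrees of all colourings. Identifying sets with characteristic functions, we regard $\W_X$ as a subset of $\W$, and say that $X$ \emph{carries} the degrees in $\W_X$. Every nonempty closed subset of a space is a retract of it~\cite[Theorem 7.3]{Kechris}, and so
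\begin{equation}\label{eq:closed}
\W_F\subseteq\W_X\quad\text{whenever $F$ is a closed subspace of $X$.}
\end{equation}

For $A,B\subseteq\C$, the notation $A\lew B$ always compares $A$ and $B$ as subsets of $\C$. We write $A\res H$ for the restriction to $H$ of the characteristic function of $A$. Pointclasses consist of subsets of $\C$ and are downward closed under $\lew$; the dual of $\bG$ is $\check\bG$. Spaces such as $\C^2$, $\C^\omega$ and $3^\omega$ are identified with $\C$ when convenient. The basic clopen set given by a finite sequence $s$ is $N_s$. We realize $\QQ$ as the set of eventually constant sequences in $\C$.

\subsection{The Polish case}

Besides the descriptions of $\W_\N$ and $\W_\C$ recalled above, we use the following results.

\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}
\item\label{f:sd} If $A$ is a selfdual subset of a Polish space $X$, then there are a clopen partition $(V_n)_n$ of $X$ and nonselfdual sets $A_n<A$ such that $A=\bigcup_n(A_n\cap V_n)$. (See~\cite{VW} and~\cite[Section 2.2]{CMS}.)
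\item\label{f:omega} The hierarchy $\W_{\omega\times\C}$ is isomorphic to $\W_\N$ \cite[Main Theorem 1]{CMS}.
\item\label{f:diff} The first $\omega_1$ nonselfdual pairs of $\W_\C$ are given by the difference classes $D_\alpha(\bS^0_1)$ and their duals, and the next by $\bS^0_2$ and $\bP^0_2$ \cite{Wadge}. Each of the first $\omega_1$ pairs is carried by a countable compact space \cite[Section 3.5]{CMS}.
\item\label{f:sep} If $\bG$ is a nonselfdual pointclass, then one of $\bG,\check\bG$ has the separation property: any two disjoint members of it are separated by a set in $\bG\cap\check\bG$ \cite{SteelSep}.
\end{enumerate}
\end{fact}

The last result is usually stated for $\N$. It transfers to $\C$ through a retraction.

\subsection{Two Hurewicz-type theorems}

The first part of the next lemma is Hurewicz's theorem under $\AD$, and the second is a case of a theorem of van Engelen and van Mill~\cite{vEvM}. We include the short proofs.

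\begin{lemma}\label{lem:hur}
Let $X\subseteq\C$.
\begin{enumerate}
\item\label{h1} If $X$ is not Polish, then it has a closed subspace homeomorphic to $\QQ$.
\item\label{h2} If $X\in\bP^0_3$ is not almost Polish, then it has a closed subspace homeomorphic to $\QQ\times\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{h1} By Wadge's lemma, $\QQ=f^{-1}(X)$ for some continuous $f\colon\C\to\C$. The countable set $f(\QQ)=X\cap f(\C)$ is closed in $X$. If it had an isolated point, then $f$ would be constant on a nonempty open set, which is impossible because $\QQ$ is dense and codense. So $f(\QQ)\cong\QQ$.

\ref{h2} Call a set small if it is contained in an $F_\sigma$ subset of $\C$ having countable intersection with $X$. The small sets form a $\sigma$-ideal, and $\neg X$ is not small. As $\neg X\in\bS^0_3$, some $G_\delta$ set $G\subseteq\neg X$ is not small. After removing its small relatively open subsets, we may assume that no nonempty relatively open subset of $G$ is small. Let $K=\overline G$, and write $K\setminus G=\bigcup_nM_n$ with $M_n$ closed and nowhere dense in $K$. Every nonempty clopen subset of $K$ meets $X$ in an uncountable set.

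We define nonempty clopen sets $U_s\subseteq K$ for $s\in\omega^{<\omega}$, starting with $U_\emptyset=K$. Given $U_s$, take a Cantor set $L_s\subseteq U_s\cap X$. It misses $G$, so it is nowhere dense in $K$. List a dense subset of $L_s$ as $(p_i)_i$, with each point repeated infinitely often. Choose pairwise disjoint nonempty clopen sets $U_{s\conc i}\subseteq U_s\setminus(L_s\cup M_{|s|})$, with $U_{s\conc i}$ inside the ball of radius $2^{-|s|-i}$ around $p_i$.

Let $L=\bigcup_sL_s$. Its closure consists of $L$ and the points $\bigcap_nU_{z\res n}$ for $z\in\N$, which lie in $G$. Thus $L$ is closed in $X$. Every open set meeting $L$ contains some $U_t$, so the $\sigma$-compact space $L$ is nowhere countable and nowhere locally compact. These properties characterize $\QQ\times\C$ among spaces~\cite{AU}.
\end{proof}

\section{The toolbox}

\subsection{Padding}

Let $E=3^\omega\supseteq\C$, and let $d\colon E\to2^{\le\omega}$ delete all occurrences of the digit $2$, which plays the role of a pass. For a colouring $P$ of $X\subseteq\C$, let $\hat P=P\circ d$, with domain $d^{-1}(X)$. Then $\hat P$ extends $P$, and $\hat P\equiv P$. Recording the lengths of the blocks of $2$'s shows that
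\begin{equation}\label{eq:pad}
d^{-1}(Y)\cong Y\times\N\qquad\text{for all }Y\subseteq\C.
\end{equation}
For a finite alphabet $k$, call $g\colon k^\omega\to E$ a \emph{contraction} if $g(x)(n)$ depends only on $x\res n$. This applies also to finite products of such spaces, by taking the product alphabet. Every contraction $E\to E$ has a fixed point.

\begin{lemma}\label{lem:pad}
If $Z\subseteq k^\omega$ and $f\colon Z\to E$ is continuous, then there is a contraction $g\colon k^\omega\to E$ such that $d\circ g=d\circ f$ on $Z$.
\end{lemma}

\begin{proof}
When $N_s$ meets $Z$, let $t_s$ be the longest binary sequence of length at most $|s|$ that is an initial segment of $d(f(x))$ for all $x\in N_s\cap Z$. By continuity, $t_{x\res n}$ increases to $d(f(x))$ for each $x\in Z$. If $t_{x\res n}$ is defined and properly extends the sequence of binary digits in $g(x)\res n$, let $g(x)(n)$ be its next digit. Otherwise let $g(x)(n)=2$.
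\end{proof}

\subsection{The hierarchy of all colourings}

This subsection adapts Wadge's game to colourings. Compare~\cite[Section 2.1]{Kihara}, where reductions are required to be total.

\begin{lemma}\label{lem:wadge}
If $P\not\le Q$, then there is a colouring $R$ of $E$ such that $\neg Q\le R\le P$ and $R\not\le Q$.
\end{lemma}

\begin{proof}
Assume that both domains are subsets of $\C$. Players I and II alternately play the digits of $x\in\C$ and $w\in E$. Player II wins if $x\notin\dom P$, or if $\hat Q(w)$ is defined and equals $P(x)$. A winning strategy for II would give $P\le Q$. So I has one, and it gives a continuous $\sigma\colon E\to\dom P$ such that $R=P\circ\sigma$ extends $\neg\hat Q$. Hence $\neg Q\le R\le P$. If $R\le Q$, then by Lemma~\ref{lem:pad} some contraction reduces $R$ to $\hat Q$. Its fixed point $w$ lies in $\dom\hat Q$ and satisfies $\hat Q(w)=R(w)=1-\hat Q(w)$, which is absurd.
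\end{proof}

Enumerate the nonselfdual pairs of $\W_\C$ increasingly by the ordinals $\alpha<\Theta$, and call $\alpha$ the \emph{index} of the pair and of its two members.

\begin{proposition}\label{prop:global}
Every nonselfdual degree in $\W$ belongs to $\W_\C$. For $1\le\alpha<\Theta$, the pair of index $\alpha$ has an infimum $\sd_\alpha$ in $\W$, which is selfdual and lies above all pairs of smaller index. There are no other degrees in $\W$.
\end{proposition}

\begin{proof}
If $P\not\le\neg P$, then Lemma~\ref{lem:wadge} gives $P\le R\le P$ with $\dom R=E\cong\C$. This proves the first assertion.

Next, a degree is determined by the nonselfdual degrees below it. Indeed, suppose that $P\not\le Q$ and take $R$ as in Lemma~\ref{lem:wadge}. Either $R$ is nonselfdual, or by Fact~\ref{fact}\ref{f:sd} and gluing some nonselfdual set below $R$ does not reduce to $Q$.

Let $A\colon\C\to2$ be nonselfdual of index $\alpha\ge1$. Colour $\{(x,y)\mid A(x)\ne A(y)\}$ by $(x,y)\mapsto A(x)$. The projections reduce this colouring to $A$ and to $\neg A$, and pairing reductions shows that it is their infimum. Exchanging the coordinates shows that it is selfdual. The nonselfdual degrees below it are those of index less than $\alpha$.

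Finally, let $P$ be selfdual. As $P$ extends to a colouring of $\C$, it lies below some pair. Let $\alpha$ be the least index of such a pair; $\alpha\geq1$ because $P$ is not constant. By Lemma~\ref{lem:wadge} and selfduality, the nonselfdual degrees below $P$ are exactly those of index less than $\alpha$. So $P\in\sd_\alpha$.
\end{proof}

Thus $\W_\C$ consists of all the pairs and all the degrees $\sd_{\alpha+1}$. An uncountable space $X$ contains a Cantor set, so $\W_\C\subseteq\W_X$ by~\eqref{eq:closed}. Each index then accounts for one or two levels of $\W_X$. Hence, for uncountable $X$ and limit $\lambda<\Theta$,
\begin{equation}\label{eq:level}
\text{level $\lambda$ of $\W_X$ is selfdual}\iff X\text{ carries }\sd_\lambda .
\end{equation}
Let $\Omega$ be the set of limit ordinals $\lambda<\Theta$ of uncountable cofinality. By~\eqref{eq:level}, $\N$ carries $\sd_\alpha$ if and only if $\alpha\notin\Omega$. Every Polish space is homeomorphic to a closed subspace of $\N$, and so
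\begin{equation}\label{eq:polish}
\text{some Polish space carries }\sd_\alpha\iff\alpha\notin\Omega .
\end{equation}

\subsection{Cores}

The following notion is standard for subsets of $\N$ (see e.g.~\cite[Section 1.4]{Kihara}). The \emph{core} of a colouring $P$ is the closed set
\[
\core(P)=\{x\in\dom P\mid P\le P\res U\text{ for every open }U\ni x\}.
\]

\begin{lemma}\label{lem:core}
Let $P\in\sd_\alpha$ have domain $X$ and core $F$. Then $F\ne\emptyset$ if and only if $\alpha\in\Omega$. In that case:
\begin{enumerate}
\item\label{c1} $P\res(X\setminus F)\le\sd_{\nu+1}$ for some $\nu<\alpha$;
\item\label{c2} $\core(P\res F)=F$, and $P\res F\in\sd_{\alpha^*}$ for some $\alpha^*\in\Omega$ depending only on $\alpha$;
\item\label{c3} $F$ is not Polish, and both colours are dense in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that a reduction $f$ between equivalent colourings $Q$ and $Q'$ maps $\core(Q)$ into $\core(Q')$. Indeed, if $x\in\core(Q)$ and $V\ni f(x)$ is open, then $Q'\le Q\le Q\res f^{-1}(V)\le Q'\res V$.

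If $\alpha\notin\Omega$, then $P$ is equivalent to a selfdual subset of $\N$. That set has empty core by Fact~\ref{fact}\ref{f:sd}, and so $F=\emptyset$.

Let $\alpha\in\Omega$. The set $X\setminus F$ is covered by countably many open sets on each of which $P$ has degree less than $\sd_\alpha$. Since $\cof(\alpha)>\omega$, gluing gives~\ref{c1}, and in particular $F\ne\emptyset$. By the first paragraph, the degree of $P\res F$ depends only on $\alpha$. It is selfdual because $\core(\neg P)=F$. If an open set $U$ meets $F$, then $P\res U\equiv P$ and $\core(P\res U)=F\cap U$, whence $P\res F\le P\res(F\cap U)$. So $P\res F$ has core $F$, and \ref{c2} follows from the second paragraph. Finally, \ref{c3} follows from~\ref{c2} and~\eqref{eq:polish}.
\end{proof}

In particular, a colouring of a Polish space with nonempty core is nonselfdual.

\subsection{Injective reductions}

A multiplicative class other than $\bP^0_2$ contains $\bS^0_2$ by Wadge's lemma, and so it contains $\bP^0_3$. We need a further closure property of these classes, akin to those in~\cite{AHN} and~\cite[Section 12]{CMM}.

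For $A\subseteq\C$ and a colouring $P$, write $A\preceq P$ if there is a $G_\delta$ set $H\subseteq\C$ such that $A\setminus H\in\bD^0_3$ and $A\res H\le P$. Clearly $A\lew B$ implies $A\preceq B$. Also, $A\preceq B\preceq P$ implies $A\preceq P$. To see this, let $H$ and $f\colon H\to\C$ witness $A\preceq B$, and let $H'$ witness $B\preceq P$. Then $f^{-1}(H')$ witnesses $A\preceq P$, because $A\setminus f^{-1}(H')=(A\setminus H)\cup f^{-1}(B\setminus H')$.

\begin{lemma}\label{lem:closure}
Let $\bP\ne\bP^0_2$ be multiplicative. If $A\preceq Z$ and $Z\in\bP$, then $A\in\bP$.
\end{lemma}

\begin{proof}
Let $Y$ be the countable power of a $\bP$-complete set. Then $Y$ is $\bP$-complete, $Y\notin\bD^0_3$, and $Y\le Y\res U$ for every open set $U$ meeting $Y$. Take $P$ minimal among the colourings of Polish spaces with $Y\preceq P$, and let $H$ be a witness. We may assume that $P=Y\res H$.

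As $Y\notin\bD^0_3$, there is $x\in Y\cap H$. If $U\ni x$ is open and $g\colon\C\to U$ reduces $Y$ to $Y\res U$, then $g^{-1}(H)$ witnesses $Y\preceq Y\res(H\cap U)$. By minimality, $x\in\core(P)$. Hence $P$ is nonselfdual, so it is equivalent to a nonselfdual set $B\subseteq\C$. Note that $Y\preceq B\lew Y$.

We claim that $\neg B\not\preceq B$. Otherwise there are a $G_\delta$ set $H_1$ and a continuous $f\colon H_1\to\C$ such that $y\in B\iff f(y)\notin B$ for $y\in H_1$, and both $B\setminus H_1$ and $\neg B\setminus H_1$ are $\bD^0_3$. Let $H_n$ be the domain of the iterate $f^n$, with $H_0=\C$, and let $H_\infty=\bigcap_nH_n$. All these sets are $G_\delta$. The traces of $B$ and $\neg B$ on $H_n\setminus H_{n+1}$ are, in some order, the preimages under $f^n$ of $B\setminus H_1$ and $\neg B\setminus H_1$. So $B\setminus H_\infty$ and $\neg B\setminus H_\infty$ are both $\bS^0_3$, and hence both $\bD^0_3$. Therefore $Y\preceq B\preceq B\res H_\infty$, and $H_\infty\ne\emptyset$ because $Y\notin\bD^0_3$. But $f$ maps $H_\infty$ into itself, so $B\res H_\infty$ is selfdual and thus strictly below $B$. This contradicts the minimality of $P$.

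Now let $A\preceq Z\in\bP$, so that $A\preceq B$. By the claim, $\neg B\not\lew A$. Hence $A\lew B$ by Wadge's lemma, and $A\in\bP$.
\end{proof}

The next argument is Harrington's (see~\cite{SteelIso}).

\begin{proposition}\label{prop:embed}
Let $\bP\ne\bP^0_2$ be multiplicative, and let $\bG$ be $\bP$ or $\check\bP$. If $Z\in\bG$ and $X\subseteq\C$ is not in $\check\bG$, then $Z$ is homeomorphic to a closed subset of $X$.
\end{proposition}

\begin{proof}
It suffices to find a continuous injection $e\colon\C\to\C$ with $e^{-1}(X)=Z$. Taking complements, we may assume that $\bG=\bP$. Let $H\subseteq\{0,1,a,b\}^\omega$ be the $G_\delta$ set of sequences with infinitely many binary digits. Let $A$ consist of the sequences in $H$ whose binary digits spell an element of $Z$, together with the sequences that are eventually equal to $a$. Then $A\preceq Z$, so $A\in\bP$. By Wadge's lemma, $A=g^{-1}(X)$ for some continuous $g$.

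Define finite sequences $t_s$ for $s\in2^{<\omega}$, starting with $t_\emptyset=\emptyset$. Since $t_s\conc a^\infty\in A$ and $t_s\conc b^\infty\notin A$, there is $n$ such that $N_{t_s\conc a^n}$ and $N_{t_s\conc b^n}$ have disjoint images under $g$. Put $t_{s\conc0}=t_s\conc a^n\conc0$ and $t_{s\conc1}=t_s\conc b^n\conc1$. Then $e(x)=g(\bigcup_nt_{x\res n})$ is as required.
\end{proof}

\begin{corollary}\label{cor:QC}
A space that is not almost Polish has a closed subspace homeomorphic to $\QQ\times\C$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:hur}\ref{h2} if the space is $\bP^0_3$, and Proposition~\ref{prop:embed} with $\bG=\bS^0_3$ if it is not.
\end{proof}

\section{Proof of Main Theorem \ref{main1}}

By Proposition~\ref{prop:global} and~\eqref{eq:level}, the main task is to decide which spaces carry $\sd_\lambda$ for a limit ordinal $\lambda$. We first deal with the easy levels. We then define the classes $\bP_\lambda$ and use them to treat $\lambda\in\Omega$. Finally, we show that all possibilities are realized.

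\subsection{Alternation, length, and levels of countable cofinality}

Let $\ell\colon\QQ\to2$ send each sequence to its eventual value.

\begin{lemma}\label{lem:Q}
Every colouring of a countable space has degree at most $\sd_{\omega_1}$. Moreover $\ell\in\sd_{\omega_1}$, and $\QQ$ carries every degree below $\sd_{\omega_1}$.
\end{lemma}

\begin{proof}
A colouring of a countable subset of $\C$ extends both to a $\bS^0_2$ set and to a $\bP^0_2$ set. So the first assertion follows from Fact~\ref{fact}\ref{f:diff}. The colouring $\ell$ is selfdual and has core $\QQ$, so $\ell\in\sd_{\omega_1}$ by Lemma~\ref{lem:core}. The pairs of countable index are carried by countable spaces. So is $\sd_\alpha$ for $\alpha<\omega_1$: take the disjoint sum of representatives of all nonselfdual degrees of smaller index. Finally, each countable space $Z$ embeds as a closed subspace in $Z\times\QQ\cong\QQ$, and \eqref{eq:closed} applies.
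\end{proof}

Let $X$ be non-Polish. By Lemma~\ref{lem:hur}\ref{h1}, $\W_\QQ\subseteq\W_X$. If $X$ is countable, then $\W_X$ is therefore the set of all degrees $\le\sd_{\omega_1}$. If $X$ is uncountable, then $\W_\QQ\cup\W_\C\subseteq\W_X\subseteq\W$. Parts~\ref{m1}--\ref{m3} of Main Theorem~\ref{main1} follow. The next proposition gives part~\ref{m4a}.

\begin{proposition}
Let $\omega_1<\lambda<\Theta$ be a limit ordinal of countable cofinality. A space $X$ carries $\sd_\lambda$ if and only if $X^*$ is not compact.
\end{proposition}

\begin{proof}
If $X^*$ is not compact, then it has an infinite partition into nonempty clopen sets. Pulling this back by a retraction, we partition $X$ into infinitely many uncountable clopen sets. Each contains a Cantor set, so $X$ contains a closed copy of $\omega\times\C$. This copy carries $\sd_\lambda$ by Fact~\ref{fact}\ref{f:omega}.

Suppose that $X^*$ is compact and that $P\in\sd_\lambda$ has domain $X$. Since $\core(P)=\emptyset$, we can cover $X^*$ by finitely many open sets on each of which $P$ has degree less than $\sd_\lambda$. The open set $X\setminus X^*$ is countable, so there $P$ has degree at most $\sd_{\omega_1}$. Gluing gives $P<\sd_\lambda$, a contradiction.
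\end{proof}

\subsection{The classes $\bP_\lambda$}

Throughout this subsection, $\lambda\in\Omega$.

\begin{defin}
$\bP_\lambda$ is the class of all $Y\subseteq\C$ such that $Y\times\C$ does not carry $\sd_\lambda$.
\end{defin}

Membership in $\bP_\lambda$ depends only on the homeomorphism type of $Y$. By~\eqref{eq:closed}, it passes to closed subspaces, and no member of $\bP_\lambda$ carries $\sd_\lambda$. If $f\colon\C\to\C$ is continuous, then $(x,y)\mapsto(f(x),x,y)$ embeds $f^{-1}(Y)\times\C$ as a closed subset of $Y\times\C^2$. So $\bP_\lambda$ is a pointclass. It contains $\bP^0_2$ by~\eqref{eq:polish}.

The key to its closure properties is that membership in $\bP_\lambda$ has a witness, and that such witnesses can be composed.

\begin{defin}
Let $P$ be a colouring of a subset of $\C$, and let $D=\dom\hat P$. A \emph{$P$-guard} for $Y\subseteq\C$ is a continuous map $h\colon\C\times E\to E$ such that
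\begin{enumerate}[label={\upshape(G\arabic*)},leftmargin=3pc]
\item\label{G1} if $y\notin Y$, then $h(y,z)\in D$ for every $z\in E$;
\item\label{G2} if $y\in Y$ and $z\in D$, then $h(y,z)\in D$ and $\hat P(h(y,z))=\hat P(z)$.
\end{enumerate}
\end{defin}

Together, the two conditions give
\begin{equation}\label{eq:guard}
z\in D\implies h(y,z)\in D\qquad\text{for every }y\in\C.
\end{equation}

\begin{lemma}\label{lem:guard}
Let $P\in\sd_\lambda$ have domain $X\subseteq\C$, and let $Y\subseteq\C$. Then $Y\in\bP_\lambda$ if and only if $Y$ has a $P$-guard. If $Y\notin\bP_\lambda$, then $P$ extends to a colouring $P'\in\sd_\lambda$ of a set $X'\subseteq\C$ with $X'\lew Y$.
\end{lemma}

\begin{proof}
Suppose that $h$ is a $P$-guard for $Y$ and that $Q\in\sd_\lambda$ has domain $Y\times\C$. By Lemma~\ref{lem:pad}, there is a continuous $g\colon\C^2\to E$ whose restriction to $Y\times\C$ reduces $Q$ to $\hat P$. Then $R(y,x)=\hat P(h(y,g(y,x)))$ is defined on all of $\C^2$ and extends $Q$. So $Q\le R\le P$, contradicting~\eqref{eq:polish}. Hence sets with a $P$-guard belong to $\bP_\lambda$.

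Suppose now that $Y$ has no $P$-guard. Consider the game in which I plays $(y,z)\in\C\times E$ and II plays $w\in E$, digit by digit. Player II wins if both of the following hold:
\[
y\notin Y\implies w\in D,\qquad\quad
(y\in Y\wedge z\in D)\implies(w\in D\wedge\hat P(w)=\hat P(z)).
\]
A winning strategy for II would be a guard. So I has one, and it gives a continuous map $w\mapsto(y(w),z(w))$. For each $w$, one of the following holds:
\begin{itemize}[leftmargin=2pc]
\item $y(w)\notin Y$ and $w\notin D$;
\item $y(w)\in Y$, $z(w)\in D$, and if $w\in D$ then $\hat P(w)\ne\hat P(z(w))$.
\end{itemize}
Let $X'=\{w\in\C\mid y(w)\in Y\}$, and let $P'(w)=1-\hat P(z(w))$ for $w\in X'$. Then $X\subseteq X'\lew Y$, the colouring $P'$ extends $P$, and $P'\le\neg P\equiv P$. So $P'\in\sd_\lambda$. It follows that $X'\notin\bP_\lambda$, and hence $Y\notin\bP_\lambda$.
\end{proof}

\begin{lemma}\label{lem:finite}
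$\bP_\lambda$ is closed under finite intersections, and hence under finite products.
\end{lemma}

\begin{proof}
Fix $P\in\sd_\lambda$. If $h_0$ and $h_1$ are $P$-guards for $Y_0$ and $Y_1$, then by~\eqref{eq:guard} the map $(y,z)\mapsto h_0(y,h_1(y,z))$ is a $P$-guard for $Y_0\cap Y_1$.
\end{proof}

To handle countable intersections we compose infinitely many guards and produce a set without the Baire property, as in the Martin--Monk method (see~\cite[Theorem 21.15]{Kechris} and~\cite{VW}). The obstacle is that an infinite composition may leave the domain of the colouring. We prevent this by letting the $n$th guard test the outputs of all guards up to and including itself.

\begin{theorem}\label{thm:mult}
The class $\bP_\lambda$ is multiplicative.
\end{theorem}

\begin{proof}
\emph{Closure under countable intersections.} Suppose that this fails. Multiplying by $\C$ and using Lemma~\ref{lem:finite}, we find a decreasing sequence of sets $Y_n\in\bP_\lambda$ and a colouring $P\in\sd_\lambda$ with domain $\bigcap_nY_n$. Let $D_n=d^{-1}(Y_n)$, so that $D=\dom\hat P$ is the decreasing intersection of the $D_n$. Let
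\[
I_n=\{(m,s)\mid m\le n,\ s\in2^n\}.
\]
By~\eqref{eq:pad} and Lemma~\ref{lem:finite}, the finite power $(D_n)^{I_n}\subseteq E^{I_n}$ belongs to $\bP_\lambda$. Choose a $P$-guard $h_n\colon E^{I_n}\times E\to E$ for it.

Let $\tau_0$ be the identity on $E$. Since $P$ is selfdual, Lemma~\ref{lem:pad} gives a continuous $\tau_1\colon E\to E$ such that $\tau_1(D)\subseteq D$ and $\hat P(\tau_1(z))=1-\hat P(z)$ for $z\in D$. By the same lemma, for $n\in\omega$ and $i<2$ there is a contraction $g_{n,i}\colon E^{I_n}\times E\to E$ with
\[
d(g_{n,i}(u,z))=d(h_n(u,\tau_i(z))).
\]
Both membership in $D$ and the value of $\hat P$ depend only on the image under $d$. Therefore:
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{ga} if $u\notin(D_n)^{I_n}$, then $g_{n,i}(u,z)\in D$;
\item\label{gb} if $z\in D$, then $g_{n,i}(u,z)\in D$;
\item\label{gc} if $u\in(D_n)^{I_n}$ and $z\in D$, then $\hat P(g_{n,i}(u,z))=i+\hat P(z)\pmod2$.
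\end{enumerate}

For $s\in2^n$ and $\varepsilon\in\C$, let $s*\varepsilon$ be the result of replacing the first $n$ digits of $\varepsilon$ by $s$. We define points $w_n(\varepsilon)\in E$, for all $n\in\omega$ and $\varepsilon\in\C$, by the equations
\begin{equation}\label{eq:system}
w_n(\varepsilon)=g_{n,\varepsilon(n)}\bigl(u_n(\varepsilon),w_{n+1}(\varepsilon)\bigr),
\qquad
u_n(\varepsilon)=\bigl(w_m(s*\varepsilon)\bigr)_{(m,s)\in I_n}.
\end{equation}
As the $g_{n,i}$ are contractions, these equations compute the digit $w_n(\varepsilon)(k)$ from $\varepsilon(n)$ and the first $k$ digits of finitely many of the points $w_m(\delta)$. So they define all the points simultaneously, by recursion on $k$. By induction on $k$, the digit $w_n(\varepsilon)(k)$ is a continuous function of $\varepsilon$ that depends only on $\varepsilon\res[n,\infty)$. For the last point, note that $u_n(\varepsilon)$ depends only on $\varepsilon\res[n,\infty)$ by its very definition.

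We claim that $w_m(\varepsilon)\in D$ for all $m$ and $\varepsilon$. If not, choose $n\ge m$ with $w_m(\varepsilon)\notin D_n$. This point is the coordinate of $u_n(\varepsilon)$ indexed by $(m,\varepsilon\res n)$, so $w_n(\varepsilon)\in D$ by~\ref{ga}. Applying~\ref{gb} successively to $n-1,\dots,m$ gives $w_m(\varepsilon)\in D$, a contradiction.

By the claim, \ref{gc} applies to every equation in~\eqref{eq:system}. Hence, for all $n$,
\[
\hat P(w_0(\varepsilon))=\varepsilon(0)+\dots+\varepsilon(n-1)+\hat P(w_n(\varepsilon))\pmod2 .
\]
The last term does not depend on $\varepsilon\res n$. So changing a single digit of $\varepsilon$ always changes $\hat P(w_0(\varepsilon))$. The set $\{\varepsilon\mid\hat P(w_0(\varepsilon))=1\}$ is then neither meager nor comeager in any basic open set, and so it lacks the Baire property. This is a contradiction.

\emph{Nonselfduality.} Suppose that $\bP_\lambda$ is closed under complements, so that it is a $\sigma$-algebra. Some subset of $\C$ carries $\sd_\lambda$, so we can take $Y\notin\bP_\lambda$ of least Wadge rank. By Fact~\ref{fact}\ref{f:sd}, $Y$ is nonselfdual. Also $\neg Y\notin\bP_\lambda$. By Fact~\ref{fact}\ref{f:sep}, we may assume that the Wadge class $\bG$ of $Y$ has the separation property.

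Since $Y\times\C\in\bG$, there is $P\in\sd_\lambda$ with domain $X\in\bG$. By Lemma~\ref{lem:guard} applied to $\neg Y$, it extends to some $P'\in\sd_\lambda$ with domain $X'\in\check\bG$. By separation, there is $S\in\bG\cap\check\bG$ with $X\subseteq S\subseteq X'$. Then $P\le P'\res S\le P'$, so $S$ carries $\sd_\lambda$ and $S\notin\bP_\lambda$. This contradicts the choice of $Y$.
\end{proof}

\subsection{Levels of uncountable cofinality}

Part~\ref{m4d} is now within reach.

\begin{proposition}\label{prop:high}
Let $\lambda\in\Omega$ and $\bP_\lambda\ne\bP^0_2$. A space $X\subseteq\C$ carries $\sd_\lambda$ if and only if $X\notin\bP_\lambda$.
\end{proposition}

\begin{proof}
We have seen that no member of $\bP_\lambda$ carries $\sd_\lambda$. Suppose that $X\notin\bP_\lambda$, and take $A\in\check\bP_\lambda\setminus\bP_\lambda$. Then $A\times\C$ lies in $\check\bP_\lambda$ and carries $\sd_\lambda$. By Proposition~\ref{prop:embed}, it is homeomorphic to a closed subspace of $X$.
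\end{proof}

Theorem~\ref{thm:mult} also shows that, for $\lambda\in\Omega$,
\begin{equation}\label{eq:low}
\text{some $\bP^0_3$ set carries $\sd_\lambda$}\iff\bP_\lambda=\bP^0_2\iff\QQ\times\C\text{ carries }\sd_\lambda .
\end{equation}
These levels fall into two groups, according to whether the ordinal $\lambda^*$ of Lemma~\ref{lem:core} equals $\omega_1$. To analyse them we use a variant of Wadge's sum operation. Let
\[
T=\QQ\cup\{s\conc2\conc x\mid s\in2^{<\omega},\ x\in\C\}\subseteq E .
\]
For $B\colon\C\to2$, let $T_B\colon T\to2$ be the extension of $\ell$ given by $T_B(s\conc2\conc x)=B(x)$.

\begin{lemma}\label{lem:T}
Let $B\colon\C\to2$, let $P$ be a colouring of $X\subseteq\C$, and let $F\ne\emptyset$ be closed in $X$.
\begin{enumerate}
\item\label{T1} If $P\res F\le\ell$ and $P\res(X\setminus F)\le B$, then $P\le T_B$.
\item\label{T2} If both colours are dense in $F$, and $B\le P\res U$ for every open $U$ meeting $F$, then $T_B\le P$.
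\end{enumerate}
\end{lemma}

\begin{proof}
\ref{T1} Let $f\colon F\to\QQ$ and $g\colon X\setminus F\to\C$ be the given reductions, and let $r\colon X\to F$ be a retraction. For $x\in X\setminus F$, let $n(x)$ be least such that $N_{x\res n(x)}$ misses $F$. This function is locally constant, and tends to infinity as $x$ approaches a point of $F$. So extending $f$ by $x\mapsto(f(r(x))\res n(x))\conc2\conc g(x)$ gives a continuous reduction of $P$ to $T_B$.

\ref{T2} For $s\in2^{<\omega}$, recursively choose points $x_s\in F$ and open sets $U_s\ni x_s$ of $X$ of diameter at most $2^{-|s|}$, so that
\[
U_{s\conc i}\subseteq U_s,\qquad P(x_{s\conc i})=i,\qquad x_{s\conc i\conc i}=x_{s\conc i}.
\]
Let $g_s$ reduce $B$ to $P\res U_s$. Send $q\in\QQ$ to the eventual value of $(x_{q\res n})_n$, and send $s\conc2\conc x$ to $g_s(x)$. This map preserves colours. It is continuous because it sends $T\cap N_s$ into $U_s$.
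\end{proof}

\begin{lemma}\label{lem:thin}
If $B\colon\C\to2$ has degree $\sd_{\nu+1}$, then $T_B\in\sd_{\nu+\omega_1}$. For $\lambda\in\Omega$, we have $\lambda^*=\omega_1$ if and only if $\lambda$ is of the form $\nu+\omega_1$.
\end{lemma}

\begin{proof}
The colouring $T_B$ is selfdual: exchange $0$ and $1$ before the digit $2$ (everywhere, if there is none), and after it apply a reduction of $B$ to $\neg B$. Its restriction to $N_s$ is a copy of $T_B$ for every $s\in2^{<\omega}$, so $\QQ\subseteq\core(T_B)$. Thus $T_B\in\sd_\mu$ for some $\mu\in\Omega$. Since $B\le T_B$, we have $\mu\ge\nu+\omega_1$. Lemma~\ref{lem:T}\ref{T2}, applied to a member of $\sd_{\nu+\omega_1}$ and its core, gives $\mu=\nu+\omega_1$. As $B<T_B$, the core of $T_B$ is exactly $\QQ$, and so $\mu^*=\omega_1$.

Conversely, let $\lambda^*=\omega_1$. By Lemmas~\ref{lem:core}\ref{c1} and~\ref{lem:T}\ref{T1}, there is $\nu<\lambda$ with $\sd_\lambda\le\sd_{\nu+\omega_1}$. Since $\cof(\lambda)>\omega$, it follows that $\lambda=\nu+\omega_1$.
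\end{proof}

The next two propositions give parts~\ref{m4b} and~\ref{m4c}.

\begin{proposition}
Let $\omega_1<\lambda=\nu+\omega_1<\Theta$. A space $X\subseteq\C$ carries $\sd_\lambda$ if and only if $X^*$ is not Polish.
\end{proposition}

\begin{proof}
Suppose that $P\in\sd_\lambda$ has domain $X$. By Lemma~\ref{lem:Q}, no point of $\core(P)$ has a countable neighbourhood. So $\core(P)$ is a closed subset of $X^*$, and it is not Polish by Lemma~\ref{lem:core}\ref{c3}.

Conversely, suppose that $X^*$ is not Polish, and let $F\subseteq X^*$ be a closed copy of $\QQ$. Fix $B\colon\C\to2$ of degree $\sd_{\nu+1}$. Partition $X\setminus F$ into the clopen pieces $X\cap N_t$, where $t$ is minimal with $N_t\cap F=\emptyset$. Define $P$ to be a copy of $\ell$ on $F$, equivalent to $B$ on each uncountable piece, and constant on each countable piece. If $N_s$ meets $F$, then $(X\cap N_s)\setminus F$ is an uncountable set which is a union of pieces, so it contains an uncountable piece. Thus both parts of Lemma~\ref{lem:T} apply, and $P\equiv T_B\in\sd_\lambda$.
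\end{proof}

\begin{proposition}
Suppose that $\lambda\in\Omega$ is not of the form $\nu+\omega_1$, and that $\bP_\lambda=\bP^0_2$. A space carries $\sd_\lambda$ if and only if it is not almost Polish.
\end{proposition}

\begin{proof}
A space that is not almost Polish carries $\sd_\lambda$ by Corollary~\ref{cor:QC} and~\eqref{eq:low}.

Suppose that $P\in\sd_\lambda$ has an almost Polish domain. Then $F=\core(P)$ is almost Polish too, and hence $\bP^0_3$. Since $F$ carries $\sd_{\lambda^*}$, by~\eqref{eq:low} there is $Q\in\sd_{\lambda^*}$ with domain $\QQ\times\C$. Let $f$ reduce $P\res F$ to $Q$, and let $F_q=f^{-1}(\{q\}\times\C)$ for $q\in\QQ$. By~\eqref{eq:polish},
\[
P\res F_q\le Q\res(\{q\}\times\C)<Q\equiv P\res F .
\]
As $\core(P\res F)=F$, each closed set $F_q$ has empty interior in $F$. So $F$ is meager in itself, and no Polish subspace of $F$ is dense. Since $F$ is almost Polish, it has a nonempty countable open subset $U$. Then $P\res F\le P\res U\le\sd_{\omega_1}$, so $\lambda^*=\omega_1$. This contradicts Lemma~\ref{lem:thin}.
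\end{proof}

\subsection{Optimality}

The space $T$ is $\sigma$-compact, so $\bP_{\nu+\omega_1}=\bP^0_2$ by Lemma~\ref{lem:thin} and~\eqref{eq:low}. Hence cases \ref{m4a}--\ref{m4d} are mutually exclusive. The following two propositions complete the proof of Main Theorem~\ref{main1}. The first is modelled on Wadge's operation $B\mapsto B^\natural$.

\begin{proposition}\label{prop:casec}
There is $\lambda\in\Omega$, not of the form $\nu+\omega_1$, such that $\bP_\lambda=\bP^0_2$.
\end{proposition}

\begin{proof}
Fix $B\colon\C\to2$ of degree $\sd_{\omega_1+1}$. Let $S\subseteq E$ be the $\sigma$-compact set of sequences with finitely many $2$'s. For $w\in S$, let $P(w)=B(x)$, where $x$ is the part of $w$ after its last $2$ (and $x=w$ if there is none). A reduction of $B$ to $\neg B$ is induced by a monotone map on finite binary sequences. Applying this map to each maximal binary block of $w$, and keeping the $2$'s, reduces $P$ to $\neg P$. For $t\in3^{<\omega}$, the map $w\mapsto t\conc2\conc w$ reduces $P$ to its restriction to $N_t$, so $\core(P)=S$. Hence $P\in\sd_\lambda$ with $\lambda\in\Omega$ and $\lambda^*=\lambda$, and $\lambda>\omega_1$ because $B\le P$. Now apply Lemma~\ref{lem:thin} and~\eqref{eq:low}.
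\end{proof}

\begin{proposition}\label{prop:realize}
Every multiplicative class $\bP$ equals $\bP_\lambda$ for some $\lambda\in\Omega$.
\end{proposition}

\begin{proof}
Let $Y$ be $\bP$-complete, and let $X=\C^\omega\setminus Y^\omega\in\check\bP$. For $(y_n)_n\in X$, let $P((y_n)_n)$ be the parity of the least $n$ with $y_n\notin Y$. Prefixing a fixed point of $Y$ reduces $P$ to $\neg P$, so $P\in\sd_\lambda$ for some $\lambda$.

As $Y$ is not closed, we can choose $a\in\overline Y\setminus Y$ and $b\in Y$. Each neighbourhood of the point $(a,b,b,\dots)\in X$ contains a set $\{(y,b,\dots,b)\}\times X$, where $y\in Y$ and the tuple has even length. On such a set, $P$ is a copy of itself. So $\core(P)\ne\emptyset$ and $\lambda\in\Omega$.

Suppose that some $Z\in\bP$ is the domain of a colouring $Q\in\sd_\lambda$. Extend a reduction of $Q$ to $P$ to a continuous map $f\colon H\to\C^\omega$, where $H\supseteq Z$ is $G_\delta$ in $\C$. Let $g\colon\C\to\C$ be continuous with $g^{-1}(Y)=Z$, and put
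\[
f'(x)=(g(x),g(x))\conc f(x)\qquad(x\in H).
\]
Then $f'$ maps all of $H$ into $X$, and $P\circ f'$ extends $Q$. So the Polish space $H$ carries $\sd_\lambda$, contradicting~\eqref{eq:polish}. Since $\bP$ is closed under products with $\C$, this proves $\bP\subseteq\bP_\lambda$.

Conversely, if $Z\notin\bP$, then $X\lew Z$ by Wadge's lemma. As $X$ carries $\sd_\lambda$, we get $Z\notin\bP_\lambda$.
\end{proof}

\section{Proof of Main Theorem \ref{main2}}

By Main Theorem~\ref{main1}\ref{m3} and~\cite[Main Theorem 1]{CMS}, a space $X$ is non-Polish if and only if $\W_X$ has exactly one degree at level $\omega_1$. This gives the first assertion. For non-Polish $X$, the subset $\W_X$ of $\W$ is determined by its length and by the set of its limit levels that contain exactly one degree. Both are order invariants. So, for non-Polish $X$ and $Y$,
\begin{equation}\label{eq:rigid}
\W_X\cong\W_Y\iff\W_X=\W_Y .
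\end{equation}

Since $X\setminus X^*$ is countable, $X$ is almost Polish whenever $X^*$ is Polish. So the five types partition the non-Polish spaces. Examples of types (I)--(IV) are $\QQ$, $\QQ\oplus\C$, $\QQ\oplus\N$ and $T$, respectively. Spaces of these types are almost Polish, hence $\bD^0_3$, so they have no selfdual level of the kind~\ref{m4d}. By Main Theorem~\ref{main1}, each of these types therefore determines the hierarchy.

Type (I) is distinguished from the others by the length. Level $\omega_1+\omega$ distinguishes (II) from (III)--(V), and level $\omega_1+\omega_1$ distinguishes (III) from (IV) and (V). The level given by Proposition~\ref{prop:casec} distinguishes (IV) from (V).

It remains to treat type (V). For non-Polish $X\subseteq\C$, let
\[
\bP(X)=\{A\subseteq\C\mid A\lew X^\omega\}.
\]
This is the least pointclass that contains $X$ and is closed under countable intersections. It contains $\bS^0_2$ by Wadge's lemma, and hence $\bP^0_3$. It is nonselfdual, because each point of $X^\omega$ is in the core of the characteristic function of $X^\omega$ on $\C^\omega$. So $\bP(X)$ is the least multiplicative class containing $X$, and it differs from $\bP^0_2$. Conversely, let $X$ be complete for a multiplicative class $\bP\ne\bP^0_2$. Then $X\notin\bD^0_3$, so $X$ is of type (V), and $\bP(X)=\bP$. This proves the last assertion of Main Theorem~\ref{main2}.

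By~\eqref{eq:rigid}, the equivalence of (i)--(iii) follows from the next theorem.

\begin{theorem}\label{thm:inclusion}
If $X,Y\subseteq\C$ are not almost Polish, then the following are equivalent:
\begin{enumerate}
\item\label{i1} $\W_X\subseteq\W_Y$;
\item\label{i2} $X\in\bP(Y)$, or equivalently $X^\omega\lew Y^\omega$;
\item\label{i3} $X$ is homeomorphic to a closed subspace of $Y^\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:realize}, fix $\mu\in\Omega$ with $\bP_\mu=\bP(Y)$.

\ref{i1}$\Rightarrow$\ref{i2}. The space $Y$ does not carry $\sd_\mu$, so neither does $X$. By Proposition~\ref{prop:high}, $X\in\bP_\mu$.

\ref{i2}$\Rightarrow$\ref{i1}. By Main Theorem~\ref{main1}, a degree that $Y$ does not carry has the form $\sd_\lambda$ with $\lambda\in\Omega$ and $Y\in\bP_\lambda$. By Theorem~\ref{thm:mult}, $X\in\bP(Y)\subseteq\bP_\lambda$. So $X$ does not carry it either.

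\ref{i2}$\Rightarrow$\ref{i3}. Apply Proposition~\ref{prop:embed} with $\bG=\bP(Y)$, noting that $Y^\omega\notin\check\bG$.

\ref{i3}$\Rightarrow$\ref{i2}. We have $Y^\omega\in\bP_\mu$, and $\bP_\mu$ is closed under homeomorphisms and closed subspaces.
\end{proof}

This completes the proof of Main Theorem~\ref{main2}. We record two consequences.

\begin{corollary}
If $X$ is not almost Polish, then every subset of $X^\omega$ is Wadge equivalent to a subset of $X$.
\end{corollary}

\begin{proof}
The space $X^\omega$ contains a closed copy of $X$, so it is not almost Polish. By Theorem~\ref{thm:inclusion}, $\W_{X^\omega}\subseteq\W_X$.
\end{proof}

\begin{corollary}\label{cor:borel}
For Borel spaces $X\subseteq\C$ of type {\upshape(V)}, the least $\xi\ge3$ with $X\in\bP^0_\xi$ is a complete invariant for $\W_X$, and it takes all values in $[3,\omega_1)$. The analytic non-Borel spaces give one further hierarchy, and the coanalytic non-Borel spaces give another.
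\end{corollary}

\begin{proof}
For this $\xi$, Wadge's lemma gives $\bS^0_\eta\subseteq\bP(X)$ for all $\eta<\xi$, so $\bP(X)=\bP^0_\xi$. Likewise, $\bP(X)=\bS^1_1$ for analytic non-Borel $X$, and $\bP(X)=\bP^1_1$ for coanalytic non-Borel $X$.
\end{proof}

\begin{remark}\label{rmk:borel}
If we start from Borel colourings of Borel spaces, then all sets and games in the proofs are Borel. Fact~\ref{fact}\ref{f:sep} holds for Borel Wadge classes without extra assumptions~\cite{LSR}. So Borel determinacy suffices, and both Main Theorems hold in $\mathsf{ZFC}$ for the hierarchies of Borel subsets of Borel spaces. One replaces $\Theta$ by the length of the Borel Wadge hierarchy, and the multiplicative classes by the classes $\bP^0_\xi$ with $2\le\xi<\omega_1$.
\end{remark}

\section{Some questions}

The classification uses only the range of the map $\lambda\mapsto\bP_\lambda$. We have shown that $\bP_{\nu+\omega_1}=\bP^0_2$, but we have not given an ordinal-arithmetic formula for the map in general.

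\begin{question}
Can the set $\{\lambda\in\Omega\mid\bP_\lambda=\bP^0_\xi\}$ be read off from the Veblen normal form of $\lambda$ in base $\omega_1$? How does $\cof(\lambda)$ constrain $\bP_\lambda$ when this class is not Borel?
\end{question}

Pequignot~\cite{Peq} introduced a reducibility that behaves well also in positive dimension, and that agrees with Wadge reducibility on the spaces considered here.

\begin{question}
Is there a classification similar to Main Theorem~\ref{main2} for this reducibility on all second countable $T_0$ spaces?
\end{question}

\end{document}
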